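\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\dd}{\mathrm d}
\newcommand{\e}{\mathrm e}
\newcommand{\ep}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\Tr}{\operatorname{Tr}}

\title{\bf An Elementary Proof of Wang's Integration by Parts Formula
for SDEs with L\'evy Noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\allowdisplaybreaks
\maketitle

\begin{abstract}
F.-Y. Wang's integration by parts formula for SDEs driven by a subordinate
Brownian motion is derived from the independence of $W+\ep\tilde W$ and
$\tilde W-\ep W$, where $\tilde W$ is an independent copy of the Brownian
motion $W$. The proof consists of one differentiation in $\ep$ and one
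covariance computation. It uses no Malliavin calculus, no change of measure
and no approximation of the subordinator.
\end{abstract}

\section{Introduction}

An integration by parts formula for a Markov operator $P_T$ expresses
$P_T(\nabla_vf)$ without derivatives of $f$, and so describes the logarithmic
gradient of the heat kernel in its terminal variable. Driver \cite{Driver}
found such a formula for the Brownian motion on a compact manifold. Other
diffusions were treated by Wang \cite{W12} with couplings, and by Thalmaier and
Thompson \cite{TT} with martingales. Here we give a short proof of the formula
that Wang obtained in \cite{W13} for equations with jumps.

The equation in question is
\begin{equation}\label{SDE}
X_t=x+\int_0^tb_s(X_s)\,\dd s+\int_0^t\sigma_s\,\dd W_{S(s)}+V_t,
\qquad t\ge0,\ x\in\R^d.
\end{equation}
Its coefficients $b:[0,\infty)\times\R^d\to\R^d$ and
$\sigma:[0,\infty)\to\R^d\otimes\R^d$ are locally bounded measurable maps. Its
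noise is built from three independent processes starting at $0$: a
$d$-dimensional Brownian motion $W$, a subordinator $S$, and an $\R^d$-valued
c\`adl\`ag process $V$. We work under the hypotheses of \cite{W13}, in which
$K_1,K_2,\lambda_1,\lambda_2$ are continuous increasing functions on
$[0,\infty)$.
\begin{enumerate}
\item[(H1)] For each $t\ge0$, $b_t$ is of class $C^2$, with
$\|\nabla b_t\|_\infty\le K_1(t)$ and $\|\nabla^2b_t\|_\infty\le K_2(t)$.
\item[(H2)] For each $t\ge0$, $\sigma_t^{-1}$ exists, with
$\|\sigma_t\|\le\lambda_1(t)$ and $\|\sigma_t^{-1}\|\le\lambda_2(t)$.
\end{enumerate}
Write $X_t=X_t(x)$ for the solution and $P_tf(x)=\E f(X_t(x))$. We regard
$\nabla b_t$ as the matrix $u\mapsto\nabla_ub_t$, and define $J_t$ by
$$\frac{\dd}{\dd t}J_t=(\nabla b_t)(X_t)J_t,\qquad J_0=I.$$

\begin{thm}[{\cite[Theorem 1.1]{W13}}]\label{T1}
Let {\rm(H1)} and {\rm(H2)} hold, and let $T>0$ satisfy
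$\E S(T)^{-1/2}<\infty$. For $v\in\R^d$, put
\begin{align*}
M_T^v:={}&\bigg\la\int_0^T(\sigma_t^{-1}J_t)^*\,\dd W_{S(t)},\,J_T^{-1}v\bigg\ra\\
&+\int_0^T\dd S(t)\int_t^T\Tr\Big\{\sigma_t^{-1}J_tJ_s^{-1}
\big(\nabla\nabla_{J_sJ_T^{-1}v}b_s\big)(X_s)J_sJ_t^{-1}\sigma_t\Big\}\dd s.
\end{align*}
Then $M_T^v/S(T)\in L^1(\PP)$ and
\begin{equation}\label{IBP}
P_T(\nabla_vf)(x)=\E\Big\{f(X_T)\frac{M_T^v}{S(T)}\Big\},
\qquad f\in C_b^1(\R^d).
\end{equation}
Moreover, $X_T(x)$ has a Lebesgue density $p_T(x,\cdot)\in W^{1,1}(\R^d)$, and
\begin{equation}\label{LOG}
\nabla_v\log p_T(x,\cdot)(y)
=-\E\Big(\frac{M_T^v}{S(T)}\,\Big|\,X_T(x)=y\Big),
\qquad p_T(x,y)\,\dd y\text{-a.e.}
\end{equation}
\end{thm}

In \eqref{LOG}, $\nabla_v\log p$ means $(\nabla_vp)/p$ with the weak derivative
of $p$. This is also its meaning in \cite[Theorem 2.4]{W12}, from which
\cite{W13} obtains the differentiability of the density. Remark 3.1 shows that
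classical differentiability can fail at every point.

The weight has a shorter expression. Set
$$v_t=J_tJ_T^{-1}v,\qquad Q_t=(\nabla\nabla_{v_t}b_t)(X_t),\qquad t\in[0,T].$$
The matrix under the trace is conjugate to $Q_s$, so Fubini's theorem gives
\begin{equation}\label{M}
M_T^v=\bigg\la\int_0^T(\sigma_t^{-1}J_t)^*\,\dd W_{S(t)},\,J_T^{-1}v\bigg\ra
+\int_0^TS(t)\Tr Q_t\,\dd t.
\end{equation}

Let us recall how Theorem \ref{T1} has been proved. The smoothing of $S$ by
which Zhang \cite{Z} obtained the Bismut formula does not lead to \eqref{IBP},
for reasons explained in \cite{W13}. Wang therefore first takes a time-change
with finitely many jumps and computes, jump by jump, the Malliavin divergence of
an anticipating Cameron--Martin direction. He then passes to the limit with an
approximation lemma from \cite{WXZ}. The variant suggested by Zhang in
\cite[Remark 2.1]{W13} rearranges the divergence computation, and the later
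extension to SPDEs \cite{W16} keeps both steps. Ni \cite{Ni} derives a weight
analogous to \eqref{M} for discrete-time systems, with a formal passage to
Brownian SDEs.

We replace both steps by a symmetry argument. Its model is the following. If
$g,\tilde g$ are independent standard normal variables, then $g+\ep\tilde g$ and
$\tilde g-\ep g$ are independent, so
$$\E\{f(g+\ep\tilde g)(\tilde g-\ep g)\}=0.$$
The derivative of this identity at $\ep=0$ is $\E f'(g)=\E\{f(g)g\}$. In the same
way, we drive \eqref{SDE} by $W+\ep\tilde W$ and the adjoint of its
linearization by $\tilde W-\ep W$, and differentiate. The factor $S(T)$ in
\eqref{IBP} and the trace term in \eqref{M} then come from a single covariance,
\eqref{COV} below. The tools needed are the inequalities of Gronwall and Doob,
the product rule and the It\^o isometry.

Differentiation along an independent Gaussian copy is a classical device: see
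the Maurey--Pisier argument in \cite{P}, and \cite{FP,BD} for its use on the
Wiener space. The cancellation $J^{-1}\sigma\sigma^{-1}J=I$ behind \eqref{COV} is
that of the Bismut--Elworthy--Li formula \cite{EL}, and is used in \cite{W13}
too. Our contribution is to combine them through the adjoint equation, so that
no divergence has to be computed.

Section 2 proves the formula for fixed paths of $S$ and $V$. Section 3 averages
over these paths and deduces the assertions on the density.

\section{Integration by parts formula with a fixed time-change}

Throughout this section $V$ is a deterministic c\`adl\`ag path and $S=\ell$,
where $\ell$ is any deterministic c\`adl\`ag increasing function with
$\ell(0)=0$. We keep the notation $X,J,v_t,Q_t,M_T^v$, and $\int_0^t$ stands for
$\int_{(0,t]}$. The process $W_{\ell(\cdot)}$ is a square integrable martingale,
and for bounded predictable matrix-valued $G,H$ the It\^o isometry reads
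\begin{equation}\label{ISO}
\E\bigg\{\Big(\int_0^tG_s\,\dd W_{\ell(s)}\Big)
\Big(\int_0^tH_s\,\dd W_{\ell(s)}\Big)^*\bigg\}
=\E\int_0^tG_sH_s^*\,\dd\ell(s).
\end{equation}
By (H1) and Gronwall's inequality,
\begin{equation}\label{J}
\|J_t\|,\ \|J_t^{-1}\|,\ \|J_tJ_T^{-1}\|\le\e^{TK_1(T)},\qquad t\in[0,T].
\end{equation}

\begin{thm}\label{T2}
In this setting, {\rm(H1)} and {\rm(H2)} imply
$$\ell(T)\,\E(\nabla_vf)(X_T)=\E\{f(X_T)M_T^v\},
\qquad v\in\R^d,\ f\in C_b^1(\R^d).$$
\end{thm}

\begin{proof}
Put
$$L_t=\int_0^t\sigma_s\,\dd W_{\ell(s)},\qquad
Z_t=\int_0^t(\sigma_s^{-1})^*\,\dd W_{\ell(s)},$$
and define $\tilde L,\tilde Z$ in the same way from an independent copy
$\tilde W$ of $W$. For $\ep\in[0,1]$, solve path by path the equations
\begin{align*}
X_t^\ep&=x+\int_0^tb_s(X_s^\ep)\,\dd s+(L_t+\ep\tilde L_t)+V_t,\\
Y_t^\ep&=-\int_0^t(A_s^\ep)^*Y_s^\ep\,\dd s+(\tilde Z_t-\ep Z_t),
\qquad A_s^\ep:=(\nabla b_s)(X_s^\ep).
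\end{align*}
We omit the superscript when $\ep=0$, and let $\xi$ solve
$$\xi_t=\int_0^tA_s\xi_s\,\dd s+\tilde L_t.$$
By Doob's inequality, $R:=\sup_{t\le T}(|\tilde L_t|+|Z_t|+|\tilde Z_t|)$ is in
$L^2(\PP)$. Below, $C$ denotes deterministic constants independent of $\ep$ and
of $t\in[0,T]$. From (H1) and Gronwall's inequality we get, in turn,
\begin{equation}\label{GR}
\begin{aligned}
&|Y_t^\ep|+|\xi_t|\le CR,&\qquad&|X_t^\ep-X_t|\le C\ep R,\\
&|Y_t^\ep-Y_t|\le C\ep(R+R^2),&&|X_t^\ep-X_t-\ep\xi_t|\le C\ep^2R^2.
\end{aligned}
\end{equation}
The second line uses the first, together with
$\|A_s^\ep-A_s\|\le C|X_s^\ep-X_s|$ and
$|b_s(X_s^\ep)-b_s(X_s)-A_s(X_s^\ep-X_s)|\le C|X_s^\ep-X_s|^2$.

\medskip
(a) \emph{Symmetry.} The processes $W+\ep\tilde W$ and $\tilde W-\ep W$ are
jointly Gaussian and uncorrelated, hence independent. So changing the sign of
the second entry of $(L+\ep\tilde L,\,\tilde Z-\ep Z)$ preserves the law of this
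pair. It turns $(X^\ep,Y^\ep)$ into $(X^\ep,-Y^\ep)$, and therefore
\begin{equation}\label{ZERO}
\E\{f(X_T^\ep)\la Y_T^\ep,v\ra\}=0,\qquad \ep\in[0,1].
\end{equation}

\medskip
(b) \emph{Differentiation.} The process $J$ is adapted and absolutely
continuous, with $\frac{\dd}{\dd t}J_t^*=J_t^*A_t^*$. The product rule thus has
no bracket term, and gives
\begin{equation}\label{Y}
J_t^*Y_t^\ep=\int_0^tJ_s^*\,\dd\tilde Z_s-\ep\int_0^tJ_s^*\,\dd Z_s
-\int_0^tJ_s^*(A_s^\ep-A_s)^*Y_s^\ep\,\dd s.
\end{equation}
Take $t=T$, subtract the case $\ep=0$, and pair with $J_T^{-1}v$:
$$\frac{\la Y_T^\ep-Y_T,v\ra}{\ep}
=-\bigg\la\int_0^TJ_t^*\,\dd Z_t,\,J_T^{-1}v\bigg\ra
-\int_0^T\Big\la Y_t^\ep,\frac{A_t^\ep-A_t}{\ep}\,v_t\Big\ra\dd t.$$
By \eqref{GR}, the last integrand is bounded by $CR^2$ and tends to
$\la Y_t,Q_t\xi_t\ra$ as $\ep\downarrow0$. Also by \eqref{GR}, the difference
quotients of $f(X_T^\ep)\la Y_T^\ep,v\ra$ at $\ep=0$ are bounded by
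$C(R+R^2)\in L^1(\PP)$. We may therefore differentiate \eqref{ZERO} under the
expectation, which yields
\begin{equation}\label{DIFF}
\begin{split}
&\E\big\{\la\nabla f(X_T),\xi_T\ra\la Y_T,v\ra\big\}\\
&\quad=\E\bigg\{f(X_T)\bigg(\Big\la\int_0^TJ_t^*\,\dd Z_t,\,J_T^{-1}v\Big\ra
+\int_0^T\la Y_t,Q_t\xi_t\ra\,\dd t\bigg)\bigg\}.
\end{split}
\end{equation}

\medskip
(c) \emph{Covariance.} The product rule for $J_t^{-1}\xi_t$, and \eqref{Y} with
$\ep=0$, show that
$$\xi_t=J_t\int_0^tJ_s^{-1}\sigma_s\,\dd\tilde W_{\ell(s)},\qquad
Y_t=(J_t^{-1})^*\int_0^t(\sigma_s^{-1}J_s)^*\,\dd\tilde W_{\ell(s)}.$$
Given $W$, the process $J$ is deterministic and $\tilde W$ is a Brownian motion.
So \eqref{ISO} gives
\begin{equation}\label{COV}
\E(\xi_tY_t^*\,|\,W)
=J_t\bigg(\int_0^tJ_s^{-1}\sigma_s\sigma_s^{-1}J_s\,\dd\ell(s)\bigg)J_t^{-1}
=\ell(t)I.
\end{equation}
In \eqref{DIFF}, everything except $\xi$ and $Y$ is a function of $W$. After
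conditioning on $W$, the left side becomes $\ell(T)\E(\nabla_vf)(X_T)$, and
$\la Y_t,Q_t\xi_t\ra=\Tr(Q_t\xi_tY_t^*)$ becomes $\ell(t)\Tr Q_t$. By \eqref{M},
the right side is then $\E\{f(X_T)M_T^v\}$.
\end{proof}

\section{Proof of Theorem \ref{T1}}

\begin{proof}
Let $\E^{S,V}$ be the conditional expectation given $(S,V)$. As $W$ is
independent of $(S,V)$, this conditioning places us in the setting of Section 2.
(It does not alter the integrals $L$ and $Z$: this is clear for step integrands,
and extends by the monotone class theorem. By the product rule, $M_T^v$ is, like
$X$, a pathwise function of $L,Z,S,V$.) Hence
\begin{equation}\label{COND}
S(T)\,\E^{S,V}(\nabla_vf)(X_T)=\E^{S,V}\{f(X_T)M_T^v\}.
\end{equation}
In \eqref{M}, bound $|J_T^{-1}v|$ and $|v_t|$ by \eqref{J}, and apply
\eqref{ISO} to the stochastic integral. This gives
$$\E^{S,V}|M_T^v|\le|v|\Big(\sqrt d\,\lambda_2(T)\e^{2TK_1(T)}S(T)^{1/2}
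+d\,TK_2(T)\e^{TK_1(T)}S(T)\Big).$$
Since $\E S(T)^{-1/2}<\infty$, we have $S(T)>0$ a.s.\ and
$M_T^v/S(T)\in L^1(\PP)$. Dividing \eqref{COND} by $S(T)$ and taking
expectations proves \eqref{IBP}.

The assertions on the density follow by a standard argument, which we include
because \cite[Theorem 2.4]{W12} is stated for square integrable weights. By
linearity in $v$, we can write $M_T^v/S(T)=\la N,v\ra$ with $\E|N|<\infty$. For
$z\in\R^d$ and $f\in C_b^1(\R^d)$, formula \eqref{IBP} applied to
$f(\cdot+rz)$ gives
$$|\E f(X_T+z)-\E f(X_T)|
=\bigg|\int_0^1\E\{f(X_T+rz)\la N,z\ra\}\,\dd r\bigg|
\le|z|\,\|f\|_\infty\E|N|.$$
So the law of $X_T+z$ tends to that of $X_T$ in total variation as $z\to0$. If
$\Gamma$ is a Borel set of Lebesgue measure zero, then
$\PP(X_T+z\in\Gamma)=0$ for a.e.\ $z$ by Fubini's theorem. Letting $z\to0$
through such points, we get $\PP(X_T\in\Gamma)=0$. Thus $X_T$ has a density
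$p=p_T(x,\cdot)$, and \eqref{IBP} becomes
$$\int_{\R^d}(\nabla_vf)(y)\,p(y)\,\dd y
=\int_{\R^d}f(y)\,\E\big(\la N,v\ra\,\big|\,X_T=y\big)\,p(y)\,\dd y.$$
This says that the weak derivative $\nabla_vp$ is the integrable function
$-\E(\la N,v\ra\,|\,X_T=\cdot\,)\,p$. Hence $p\in W^{1,1}(\R^d)$ and \eqref{LOG}
holds.
\end{proof}

\paragraph{Remark 3.1.}
The derivative in \eqref{LOG} cannot be taken in the classical sense. Let $d=2$,
$T=1$, $b=0$ and $\sigma=I$. Let $S$ be the Gamma subordinator for which $S(1)$
is standard exponential, so that $\E S(1)^{-1/2}=\sqrt\pi$. The density
$\int_0^\infty(2\pi s)^{-1}\e^{-s-|y|^2/(2s)}\,\dd s$ of $W_{S(1)}$ tends to
infinity as $y\to0$. Take $V_t=tU$, where the law of $U$ charges every point of
$\mathbb Q^2$. Then $p_1(x,\cdot)$ is essentially unbounded on every ball, so no
version of it is continuous at any point.

\paragraph{Remark 3.2.}
We did not use the L\'evy property of $S$. The proof applies to any increasing
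c\`adl\`ag process with $S(0)=0$ and $\E S(T)^{-1/2}<\infty$ such that $(S,V)$
is independent of $W$. In particular it covers subordinators with a drift, for
which the finite-jump approximations of \cite{W13} recover only the jump part of
$S$.

\begin{thebibliography}{99}

\bibitem{BD} N. Bouleau, L. Denis, \emph{Chaotic extensions and the lent
particle method for Brownian motion}, Electron. J. Probab. 18 (2013), no. 56,
1--16.

\bibitem{Driver} B. K. Driver, \emph{Integration by parts for heat kernel
measures revisited}, J. Math. Pures Appl. 76 (1997), 703--737.

\bibitem{EL} K. D. Elworthy, X.-M. Li, \emph{Formulae for the derivatives of
heat semigroups}, J. Funct. Anal. 125 (1994), 252--286.

\bibitem{FP} D. Feyel, A. de La Pradelle, \emph{Espaces de Sobolev gaussiens},
Ann. Inst. Fourier 39 (1989), 875--908.

\bibitem{Ni} A. Ni, \emph{Divergence-kernel formulas for scores of random
dynamical systems}, arXiv:2507.04035.

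\bibitem{P} G. Pisier, \emph{Probabilistic methods in the geometry of Banach
spaces}, in: Probability and Analysis, Lecture Notes in Math. 1206, Springer,
1986, 167--241.

\bibitem{TT} A. Thalmaier, J. Thompson, \emph{Derivative and divergence formulae
for diffusion semigroups}, Ann. Probab. 47 (2019), 743--773.

\bibitem{W12} F.-Y. Wang, \emph{Integration by parts formula and shift Harnack
inequality for stochastic equations}, Ann. Probab. 42 (2014), 994--1019.

\bibitem{W13} F.-Y. Wang, \emph{Integration by parts formula and applications
for SDEs with L\'evy noise}, arXiv:1308.5799.

\bibitem{W16} F.-Y. Wang, \emph{Integration by parts formula and applications
for SPDEs with jumps}, arXiv:1601.01733.

\bibitem{WXZ} F.-Y. Wang, L. Xu, X. Zhang, \emph{Gradient estimates for SDEs
driven by multiplicative L\'evy noise}, arXiv:1301.4528.

\bibitem{Z} X. Zhang, \emph{Derivative formula and gradient estimate for SDEs
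driven by $\alpha$-stable processes}, arXiv:1204.2630.

\end{thebibliography}
\end{document}
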